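# Beyond "$W_\alpha$ everywhere": sharp constants and higher-rank subspaces of $L_1$-preduals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casini, Miglierina and Piasecki proved that a real $\ell_1$-predual $X$ contains $W_\alpha$ isometrically whenever $\|\alpha\|<r^*(X)$. We strengthen this theorem for real and complex $L_1$-preduals of any density. We compute the exact distortion of every $W_\alpha$ in $X$ and, for separable $X$, the optimal projection constant. We find the isometric embedding threshold for every separable space whose extreme functionals have finitely many cluster points. Finally, we extend the embedding theorem from convergent sequences to countable compact spaces of every rank.

## 1. Known and new results

Scalars $\mathbb K$ are real or complex, and $\mathbb T$ is the set of unimodular scalars. An $L_1$-predual is an infinite-dimensional Banach space whose dual is isometric to some $L_1(\mu)$.

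For a Banach space $X$, put $E(X)=\operatorname{ext}B_{X^*}$. Let $E'(X)$ be the set of $g\in X^*$ such that every weak\* neighbourhood of $g$ contains infinitely many pairwise non-proportional points of $E(X)$. For real scalars this is the usual derived set. Put
$$r^*(X)=\sup\{\|g\|:g\in E'(X)\},\qquad W_\alpha=\Big\{y\in c:\lim_k y_k=\sum_k\alpha_ky_k\Big\}\quad(\alpha\in B_{\ell_1}).$$

### Previous results

Zippin [12] proved that every separable real $L_1$-predual contains a 1-complemented copy of $c_0$. If its dual is nonseparable, it contains the continuous functions on the Cantor set [10]. For a real $\ell_1$-predual $X$ with $r=r^*(X)$, the best results I know are those of Casini, Miglierina and Piasecki [2].

* $W_\alpha$ embeds isometrically in $X$ if $\|\alpha\|<r$, and does not if $\|\alpha\|>r$ (Theorem 6.2, Corollary 6.3).
* For $a<r$ close to $r$, some isometric copy of $W_{(a,0,\dots)}$ is $(r/a)$-complemented (Theorem 7.1). Every $W_\alpha$ with $\|\alpha\|<r$ has a complemented copy (Remark 7.3).
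* If $X$ contains $c$ and $a=\|\alpha\|$, some copy of $W_\alpha$ has projection constant at most $1+\big(\frac1{1+a}+\sum_k\frac{|\alpha_k|}{1+a-2|\alpha_k|}\big)^{-1}$ (Section 7).
* $r=1$ if and only if $X$ contains almost isometric copies of $c$ (Theorem 8.5).

The distortion of an embedding $T$ is $\|T\|\|T^{-1}\|$. Extending Cambern's work [1], Gergont and Piasecki [6] obtained the lower bound $(3-r)/(1+r)$ for embeddings of $c$ into $X$. Gergont [5] obtained the lower bound $1+2r$ for isomorphisms of $X$ onto $c_0$.

The $\ell_1$-preduals with finitely many cluster points are described in [3]. Recent papers characterize complemented copies of $C(K)$ by trees in $X\times X^*$ [11], and the $L_1$-preduals that are themselves isometric to $C(K)$ with $K$ countable [4]. These address different questions from the ones below.

### New results

**Theorem A.** *Let $X$ be an $L_1$-predual, $r=r^*(X)$, $\alpha\in B_{\ell_1}$ and $a=\|\alpha\|$.*

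1. *If $a<r$, then $W_\alpha$ embeds isometrically in $X$. If $a\ge r$, the infimum of the distortions of embeddings $W_\alpha\to X$ is exactly*
$$\frac{1+2a-r}{1+r}.$$
2. *If $X$ is separable, $0<a<r$ and $\varepsilon>0$, then $X$ contains a $(\Lambda(\alpha,r)+\varepsilon)$-complemented isometric copy of $W_\alpha$, where*
$$\Lambda(\alpha,r)=1+\Big(\frac1{2a}+\sum_k\frac{|\alpha_k|}{a+r-2|\alpha_k|}\Big)^{-1}.$$
*This is optimal for every such $\alpha$ and $r$: in $X=W_{(r,0,\dots)}$, every projection onto any isometric copy of $W_\alpha$ has norm at least $\Lambda(\alpha,r)$.*

For $0<a<r$, the constant $\Lambda$ is strictly smaller than each of the two constants quoted from [2], wherever they apply.

Next we replace $W_\alpha$ by spaces that need not be $L_1$-preduals. Define
$$\kappa(Y,X)=\inf\{\|R\|:\ R:X^*\to Y^*\text{ bounded linear},\ E'(Y)\subset R(E'(X))\},$$
with $\inf\emptyset=\infty$. No weak\* continuity of $R$ is required.

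**Theorem B.** *Let $X$ be an $L_1$-predual. Let $Y$ be a separable Banach space with $E'(Y)=\mathbb T\{\alpha_1,\dots,\alpha_m\}$. Then $Y$ embeds isometrically in $X$ if $\kappa(Y,X)<1$, and does not if $\kappa(Y,X)>1$. If $X$ and $Y$ are $\ell_1$-preduals, then*
$$\kappa(Y,X)=\inf_{g_1,\dots,g_m\in E'(X)}\ \sup_N\ \frac{\sum_nN(\alpha_1(n),\dots,\alpha_m(n))}{\sum_nN(g_1(n),\dots,g_m(n))},\tag{1}$$
*where $N$ runs over the seminorms on $\mathbb K^m$ and $0/0=0$. The embedding assertion becomes false if countably many $\alpha_i$ are allowed.*

Since $\kappa(W_\alpha,X)=\|\alpha\|/r^*(X)$, the case $m=1$ contains the main theorem of [2].

For higher ranks we need an iterated version of $r^*$. A projection $P$ on $X^*$ is an *L-projection* if $\|h\|=\|Ph\|+\|h-Ph\|$ for all $h$. Let $D\subset B_{X^*}$ and $\delta\ge0$. Write $g\in\partial_\delta D$ if, for every weak\* neighbourhood $O$ of $g$, every finite $F\subset X^*$ and every $\sigma>0$, there are $h\in D\cap O$ and an L-projection $P$ with
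$$\|h-Ph\|\le\delta+\sigma,\qquad \|Pf\|\le\sigma\quad(f\in F).$$
For example, in $\ell_1$ this holds if $g$ is the weak\* limit of a sequence in $D$ whose coordinatewise limit has norm at most $\delta$.

For $\beta\ge0$ and countable ordinals $\xi\ge1$, define
$$D_1(\beta)=E'(X),\qquad D_{\xi+1}(\beta)=\bigcup_{0\le\delta\le\beta}\partial_\delta D_\xi(\beta-\delta),$$
and $D_\xi(\beta)=\bigcap_{1\le\zeta<\xi}D_\zeta(\beta)$ for limit $\xi$. Put
$$r^*_\xi(X)=\sup\big(\{0\}\cup\{\|g\|-2\beta:\beta\ge0,\ g\in D_\xi(\beta)\}\big).$$
Thus $r_1^*=r^*$. Write $K_\xi=[1,\omega^\xi]$, and let $K'$ denote the set of non-isolated points of $K$.

**Theorem C.** *Let $X$ be an $L_1$-predual, $1\le\xi<\omega_1$, $K=K_\xi$ and $0<\rho<r_\xi^*(X)$. There is a linear map $T:C(K)\to X$ with*
$$\|f\|_\infty\le\|Tf\|\le\max\{\|f\|_\infty,\ \rho^{-1}\|f|_{K'}\|_\infty\}.$$
*If $X$ is separable, its range can be taken $\rho^{-1}$-complemented. In particular:*

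$(*)$ *every subspace $Y\subset C(K)$ on which $\|y|_{K'}\|\le\rho\|y\|$ embeds isometrically in $X$.*

*For every $\xi$ and $r\in(0,1)$ there is an $\ell_1$-predual $X$ with $r^*_\xi(X)=r$ for which $(*)$ fails for all $\rho>r$.*

For $\xi=1$, statement $(*)$ already covers the spaces $W_\alpha$. The next result extends [2, Theorem 8.5] to every finite rank.

**Corollary D.** *For an $L_1$-predual $X$ and an integer $n\ge1$, the following are equivalent.*

* (a) *$r_n^*(X)=1$.*
* (b) *Every subspace of $C(K_n)$ on which restriction to $K_n'$ has norm less than 1 embeds isometrically in $X$.*
* (c) *$X$ contains almost isometric copies of $C(K_n)$.*

*They hold for all $n$ if $X$ merely contains an isomorphic copy of $C([1,\omega^\omega])$.*

Two limitations should be noted. Theorem B does not decide the case $\kappa=1$, where both outcomes occur [2, Proposition 5.8]. For $\xi\ge2$, the threshold in Theorem C is optimal in the stated sense, but I do not claim that it is exact for each individual $X$.

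All the embeddings come from one construction, given in Section 3. Its alternation between $X$ and $X^{**}$ is modelled on the proof of the Ando–Choi–Effros lifting theorem [7, II.2].

## 2. Preliminaries

Let $X$ be an $L_1$-predual. The points of $E(X)$ are the unimodular multiples of normalized indicators of atoms. For $e\in E(X)$, let $\chi_e\in X^{**}$ be the coefficient functional of that atom, normalized by $\chi_e(e)=1$. For pairwise non-proportional $e_1,\dots,e_k\in E(X)$,
$$\|h\|=\sum_l|\chi_{e_l}(h)|+\Big\|h-\sum_l\chi_{e_l}(h)e_l\Big\|\qquad(h\in X^*).\tag{2}$$
If $P$ is an L-projection, then $Pe\in\{0,e\}$ for $e\in E(X)$. Also $\|u\|=\max\{\|P^*u\|,\|u-P^*u\|\}$ for $u\in X^{**}$.

We use the **principle of local reflexivity** [9] in this form. Given finite-dimensional $F\subset X^{**}$ and $G\subset X^*$, and $\sigma>0$, there is $U:F\to X$ such that $\|U\|\le1+\sigma$, $U$ is the identity on $F\cap X$, and $g(Uu)=u(g)$ for $u\in F$, $g\in G$.

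Over either field, $W_\alpha^*=\ell_1$. Indeed, $W_\alpha=\ker(\lim-\alpha)$, so each functional on it is the restriction of some $f\in\ell_1$. This restriction has norm $\inf_t(|t|+\|f-t\alpha\|)=\|f\|$. The coordinate functionals converge weak\* to $\alpha$, so $E'(W_\alpha)=\mathbb T\alpha$.

**Lemma 1.** *If $J:Y\to X$ is an isometric embedding of Banach spaces, then $E'(Y)\subset J^*(E'(X))$.*

*Proof.* Suppose that $\alpha\notin J^*(E'(X))$. The weak\* compact set $\{g\in B_{X^*}:J^*g=\alpha\}$ then has an open neighbourhood $O$ that meets $E(X)$ in only finitely many lines. The complement of $J^*(B_{X^*}\setminus O)$ is a neighbourhood of $\alpha$. By the Krein–Milman theorem, each point of $E(Y)$ in it extends to a point of $E(X)$, which must lie in $O$. Hence $\alpha\notin E'(Y)$. ∎

## 3. The construction

Fix an $L_1$-predual $X$. A **stage** consists of:

* a finite-dimensional normed space $V$;
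* finitely many pairs $(g_i,\gamma_i)\in B_{X^*}\times V^*$, $i\in I$, with the $\gamma_i$ linearly independent;
* pairwise non-proportional $e_1,\dots,e_k\in E(X)$.

Its space is $Z=V\oplus_\infty\ell_\infty^k$, with elements $z=(v,f)$. An operator $A:Z\to X^{**}$ is **exact** if
$$\langle Az,g_i\rangle=\gamma_i(v),\qquad\langle Az,e_l\rangle=f_l\qquad\text{for all }z,i,l.$$
For $0<\tau<1$, it is **$\tau$-good** if it is exact and
$$\|Az\|\le\max\{\|v\|/(1-\tau),\ \|f\|\}.$$
The loss falls only on $v$. This is what will give isometric embeddings rather than almost isometric ones.

**Lemma 2.** *Given $V$, $(\gamma_i)$ and $\tau$, there is $\eta>0$ such that the following holds for every stage with these $V$ and $(\gamma_i)$. Suppose that $B:Z\to X^{**}$ satisfies*
$$\|B\|\le1+\eta,\qquad\langle Bz,e_l\rangle=f_l,\qquad|\langle Bz,g_i\rangle-\gamma_i(v)|\le\eta\|z\|.$$
*Then there is a $\tau$-good $A$ with $\|A-B\|\le\tau$.*

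*Proof.* Define
$$\langle B_1z,h\rangle=\sum_lf_l\chi_{e_l}(h)+\frac1{1+\eta}\Big\langle Bz,\ h-\sum_l\chi_{e_l}(h)e_l\Big\rangle.$$
By (2), $\|B_1\|\le1$ and $\|B_1-B\|\le\eta$. Also $\langle B_1z,e_l\rangle=f_l$.

Choose $v_i\in V$ biorthogonal to the $\gamma_i$, and put
$$Cz=\sum_i\big(\langle B_1z,g_i\rangle-\gamma_i(v)\big)(v_i,0).$$
Then $\|C\|\le2\eta\sum_i\|v_i\|$. For sufficiently small $\eta\le\tau/2$, the operator
$$H=(\mathrm{Id}+C)^{-1}-\mathrm{Id}=-C(\mathrm{Id}+C)^{-1}$$
exists, has norm at most $\tau/2$, and has range in $V\oplus0$.

Put $A=B_1(\mathrm{Id}+H)$. The number $\langle B_1z,g_i\rangle$ is $\gamma_i$ of the $V$-component of $z+Cz$, and $\mathrm{Id}+H$ leaves $f$ unchanged. So $A$ is exact. If $\|v\|\le1-\tau$ and $\|f\|\le1$, then $\|z+Hz\|\le1$. So $A$ is $\tau$-good. Finally, $\|A-B\|\le\|H\|+\eta\le\tau$. ∎

We enlarge a stage by one of two moves. Each adds a functional $h$ near a given functional $g$, together with one scalar coordinate $b$. Each comes with a linear injection $j$ of $Z$ into the new space $Z^+$.

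**Move 1.** We are given $g=\sum_ic_ig_i\in E'(X)$. We append an extreme point $e_{k+1}=h$. Here
$$\|(z,b)\|=\max\{\|z\|,|b|\},\qquad jz=\Big(z,\sum_ic_i\gamma_i(v)\Big).$$

**Move 2.** This applies when $V=\mathbb K^I$, $\|v\|=\max_i|v_i|/w_i$ with positive weights $w_i$, and $\gamma_i(v)=v_i$. We are given $t\in I$ with $g=g_t\in\partial_\delta D$, and a number $0<w<w_t-2\delta$. We add to $I$ an index with weight $w$ and functional $h\in D$. Here
$$\|(z,b)\|=\max\{\|z\|,|b|/w\},\qquad jz=(z,v_t).$$

**Lemma 3.** *Given a stage, the data of a move, and $\tau\in(0,1)$, there is $\sigma\in(0,\tau/2)$ with the following property. Let $T:Z\to X$ be exact with $\|T\|\le1+\sigma$. Then $h$ can be chosen, in any prescribed weak\* neighbourhood of $g$, so that the new stage has a $\tau$-good operator $A$ with $\|Aj-T\|\le\tau$.*

*Proof.* The new $V$, the new $(\gamma_i)$ and the map $j$ do not depend on $h$. Take $\eta$ from Lemma 2 for these data and for $\tau/(2\|j\|)$. Require $\sigma<\min\{\tau/2,\eta/8\}$. It suffices to find $B$ on $Z^+$ that satisfies the hypotheses of Lemma 2 and has $\|Bj-T\|\le\sigma$.

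Since $Z$ is finite-dimensional, the condition
$$\|T^*(h-g)\|\le\sigma\tag{3}$$
defines a weak\* neighbourhood of $g$.

*Move 1.* Choose $h\in E(X)$ satisfying (3), not proportional to any $e_l$, and with $|\chi_h(g_i)|\le\sigma$ for all $i$. This is possible because, by (2), the last two requirements exclude only finitely many lines. Put
$$B(z,b)=Tz+(b-h(Tz))\chi_h.$$
Then $\langle B(z,b),x^*\rangle=b\chi_h(x^*)+(x^*-\chi_h(x^*)h)(Tz)$. Hence $\|B\|\le1+\sigma$, and $B$ has the required values at $e_1,\dots,e_k,h$. The error at each $g_i$ is at most $3\sigma\|(z,b)\|$. By exactness of $T$,
$$\|Bjz-Tz\|=|g(Tz)-h(Tz)|\le\sigma\|z\|.$$

*Move 2.* Require also that $\sigma+(\delta+\sigma)(1+\sigma)\le(w_t-w)/2$. Choose $h\in D$ satisfying (3), and an L-projection $P$, with
$$\|h-Ph\|\le\delta+\sigma,\qquad\|Pg_i\|\le\sigma,\qquad\|Pe_l\|\le\sigma.$$
The last condition forces $Pe_l=0$.

Let $u=T(\mathbf 1_t,0)$, so that $g(u)=1$ and $\|u\|\le(1+\sigma)/w_t$. Put $p=(Ph)(u)$. By (3) and the choice of $\sigma$, we have $|p-1|w_t\le(w_t-w)/2$. Therefore
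$$|p|\ge\tfrac12,\qquad|p-1|w_t+w\le|p|w_t.\tag{4}$$
Define
$$B(z,b)=Tz+\frac{b-v_t}{p}\,P^*u.$$
Then $Bj=T$, and $B$ has the required values at the $e_l$.

Let $\|(z,b)\|\le1$. We have $(\mathrm{Id}-P^*)B(z,b)=(\mathrm{Id}-P^*)Tz$ and $P^*B(z,b)=P^*Tz'$, where $z'$ is obtained from $z$ by replacing $v_t$ with $((p-1)v_t+b)/p$. By (4), $\|z'\|\le1$. Thus $\|B\|\le1+\sigma$.

The value $\langle B(z,b),h\rangle=h(Tz)+b-v_t$ is within $\sigma$ of $b$. The error at each old $g_i$ is at most $2\cdot2w_t\cdot\sigma\|u\|\le8\sigma$. ∎

### Iteration

Start with a stage and an exact contraction $A_0:Z_0\to X^{**}$. Given an exact contraction $A_n:Z_n\to X^{**}$, proceed as follows.

1. Choose a move and $0<\tau_n\le2^{-n-1}$. Take $\sigma_n$ from Lemma 3.
2. Apply local reflexivity, with tolerance $\sigma_n$, to $A_n(Z_n)+T_{n-1}(Z_{n-1})$ and the span of all the functionals $g_i,e_l$ of the stage. The second summand is omitted for $n=0$. This gives $U_n$, and $T_n=U_nA_n:Z_n\to X$ is exact with $\|T_n\|\le1+\sigma_n$.
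3. Apply Lemma 3 to obtain the next stage and $A_{n+1}$. Multiply the norm of the new $V$ by $(1-\tau_n)^{-1}$, so that $A_{n+1}$ is an exact contraction.

Since $U_{n+1}$ fixes the range of $T_n$,
$$\|T_{n+1}j_n-T_n\|=\|U_{n+1}(A_{n+1}j_n-T_n)\|\le2\tau_n.$$
Regard the maps $j_n$ as inclusions. Suppose that a norm $\nu$ on $\bigcup_nZ_n$ dominates every stage norm. Then
$$Tz=\lim_nT_nz\ \text{ exists in }X,\qquad\|Tz\|\le\nu(z).\tag{5}$$
The inclusions leave existing coordinates unchanged, so all exactness identities pass to $T$.

**Proposition 4.** *Let $V\subset X$ and $G\subset X^*$ be finite-dimensional, let $(h_k)\subset G\cap E'(X)$, and let $\varepsilon>0$. Put*
$$Z=\{(v,f)\in V\oplus\ell_\infty:\ f_k-h_k(v)\to0\}.$$
*There are $e_k\in E(X)$ and a linear map $T:Z\to X$ with*
$$e_k(T(v,f))=f_k,\qquad g(T(v,f))=g(v)\quad(g\in G),$$
$$\|f\|\le\|T(v,f)\|\le\max\{(1+\varepsilon)\|v\|,\|f\|\}.$$
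*If $X$ is separable, we can also arrange that $e_k-h_k\to0$ weak\*.*

*Proof.* Enlarge $V$ so that it separates the points of $G$. Take a normalized basis $(g_i)$ of $G$, put $\gamma_i=g_i|_V$, and let $A_0$ be the inclusion of $V$. Apply Move 1 with $g=h_1,h_2,\dots$ in turn, choosing $\prod_n(1-\tau_n)^{-1}\le1+\varepsilon$.

The union of the $Z_n$ is the dense subspace of $Z$ on which $f_k=h_k(v)$ eventually. Apply (5) with $\nu(v,f)=\max\{(1+\varepsilon)\|v\|,\|f\|\}$ and extend by continuity. In the separable case, also require $|e_k-h_k|\le1/k$ on the first $k$ terms of a fixed dense sequence in $X$. ∎

## 4. Proof of Theorem B

If $Y$ embeds isometrically in $X$, Lemma 1 gives $\kappa\le1$.

**The embedding.** Suppose that $\|R\|<1$ and $Rg_i=\alpha_i$ with $g_i\in E'(X)$. Let $G=\operatorname{span}\{g_i\}$. Since $L_1(\mu)$ has the metric approximation property, there is a finite-rank operator $Q$ on $X^*$ that fixes $G$ pointwise and has $\|RQ\|<1$. Apply local reflexivity to the range of $(RQ)^*|_Y$. We obtain a finite-rank operator $S:Y\to X$ with
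$$\|S\|<1,\qquad S^*g_i=\alpha_i.$$

Give $B_{Y^*}$ a rotation-invariant metric for the weak\* topology. By compactness, for each $\varepsilon>0$ the points of $E(Y)$ at distance at least $\varepsilon$ from $E'(Y)$ lie on finitely many lines. We can therefore list representatives $y_k^*$ of $E(Y)/\mathbb T$ so that $y_k^*-\alpha_{i(k)}\to0$ weak\*, for suitable indices $i(k)$. They satisfy $\|y\|=\sup_k|y_k^*(y)|$.

Apply Proposition 4 with $V=S(Y)$, $h_k=g_{i(k)}$ and $(1+\varepsilon)\|S\|\le1$. The map
$$y\mapsto T\big(Sy,(y_k^*(y))_k\big)$$
is well defined and isometric.

**Formula (1).** Fix $g_1,\dots,g_m$. If $Rg_i=\alpha_i$ for all $i$, the triangle inequality shows that each ratio in (1) is at most $\|R\|$.

Conversely, suppose that all the ratios are at most $C$. Given $y_1,\dots,y_m\in Y$, use the seminorm $N(t)=\|\sum_it_iy_i\|$ to get
$$\Big|\sum_i\alpha_i(y_i)\Big|\le\sum_n\Big\|\sum_i\alpha_i(n)y_i\Big\|\le C\sum_n\Big\|\sum_ig_i(n)y_i\Big\|.$$
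The Hahn–Banach theorem in $\ell_1(Y)$ gives $z_n^*\in CB_{Y^*}$ with $\alpha_i=\sum_ng_i(n)z_n^*$ for all $i$. Take $Rh=\sum_nh(n)z_n^*$.

**Finiteness is needed.** For $(\beta_k)\subset\frac12B_{\ell_1}$, define $\Gamma$ on $\ell_\infty$ by $(\Gamma x)_k=\beta_k(x)$, and put $W=(\mathrm{Id}-\Gamma)^{-1}c_0$. Since $\Gamma$ is weak\* continuous, every functional on $W$ comes from $\ell_1$.

By the contraction principle, any prescribed $x_1,\dots,x_N$ of modulus at most 1 extend to a point of $B_W$ with $x_k=\beta_k(x)$ for $k>N$. Hence $W^*=\ell_1$ isometrically. The set $E'(W)$ consists of the unimodular multiples of the weak\* cluster points of $(\beta_k)$.

Construct $X$ and $Y$ in this way from sequences that list, infinitely often each, the respective vectors
$$g_j=\tfrac14(1,2^{-j},2^{-2j},\dots),\qquad\alpha_j=\tfrac18(1,2^{-j},0,0,\dots)\qquad(j\ge1).$$
Half the projection onto the first two coordinates shows that $\kappa(Y,X)\le\frac12$.

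Suppose that $J:Y\to X$ is an isometric embedding. By Lemma 1, $J^*$ maps infinitely many $g_j$ into a two-dimensional space. By the identity theorem for power series, any infinite set of the $g_j$ has dense span in $\ell_1$. So $J^*$ has rank at most two, a contradiction. ∎

## 5. Proof of Theorem A

For $0\le s\le1$, let
$$M_s=\{(v,f)\in\mathbb K\oplus_\infty c:\lim f=sv\},$$
which is $W_{(s,0,\dots)}$. Suppose that $0<s<r$ or $s=0$. Choose $g\in E'(X)$ and $x_0\in X$ with $\|x_0\|<1$ and $g(x_0)=s$. Apply Proposition 4 with $V=\mathbb Kx_0$, $h_k=g$ and small $\varepsilon$, and compose with $(v,f)\mapsto(vx_0,f)$. This gives a contraction $T_s:M_s\to X$ with
$$e_k(T_s(v,f))=f_k,\qquad g(T_s(v,f))=sv.\tag{6}$$
In particular, $\|T_s(v,f)\|\ge\|f\|$.

### Embeddings

If $a<r$, choose $s\in(a,r)$. Then $y\mapsto T_s(\alpha(y)/s,y)$ is isometric. If $a=0$, the map $y\mapsto T_0(0,y)$ is isometric.

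Now let $a\ge r$ and $a>0$. Put $\lambda=(1+s)/(1+a)\le1$. For $y\in W_\alpha$ define
$$v=f_1=\alpha(y)/a,\qquad f_{k+1}=\lambda y_k-(1-\lambda)v.$$
Then $(v,f)\in M_s$, $\|(v,f)\|\le\|y\|$ and $\lambda\|y\|\le(2-\lambda)\|f\|$. So $y\mapsto T_s(v,f)$ has distortion at most
$$\frac{2-\lambda}\lambda=\frac{1+2a-s}{1+s}.$$
Let $s\uparrow r$, or take $s=0$ if $r=0$.

### The lower bound for distortion

The argument is in the style of Cambern [1]. We may assume that $a>r$. Let $\|y\|\le\|Ty\|\le C\|y\|$ on $W_\alpha$. Fix $b\in(0,a)$, a point $y\in B_{W_\alpha}$ with $\lim y_k=\alpha(y)=b$, and $M>C-b$.

Choose $w\in c$ with $\lim w-\alpha(w)=1$. The vectors $z_k=\mathbf 1_k+\alpha_kw$ belong to $W_\alpha$ and are weakly null. Moreover,
$$\liminf\|y+Mz_k\|\ge b+M>C,\qquad\limsup\|y-(1+b)z_k\|\le1.$$
Choose $x_k^*\in E(X)$ norming $T(y+Mz_k)$. The first inequality gives $\liminf|x_k^*(Tz_k)|>0$. Since $Tz_k\to0$ weakly, each line contains $x_k^*$ for only finitely many $k$. All weak\* cluster points of $(x_k^*)$ thus lie in $E'(X)$, and so $\limsup|x_k^*(Ty)|\le rC$.

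The second inequality now gives $(1+b)\limsup|x_k^*(Tz_k)|\le(1+r)C$. Therefore
$$b+M\le rC+MC\,\frac{1+r}{1+b}.$$
Letting $M\downarrow C-b$ yields $C\ge(1+2b-r)/(1+r)$. Letting $b\uparrow a$ completes part 1.

### The projection

Let $X$ be separable and $0<a<s<r$. We may assume that $e_k\to g$ weak\* in (6). Then $Qx=(g(x)/s,(e_k(x))_k)$ maps $X$ into $M_s$, with $\|Q\|\le r/s$ and $QT_s=\mathrm{Id}$.

Write elements of $M_s$ as $z=(v;p_1,q_1,p_2,q_2,\dots)$. Put $\lambda=(1-a)/(1+a)$ and define $J:W_\alpha\to M_s$ by
$$v=\alpha(y)/s,\qquad p_k=y_k,\qquad q_k=(1+\lambda)\alpha(y)-\lambda y_k.$$
Since $(1+\lambda)a+\lambda=1$, the map $J$ is contractive, and $T_sJ$ is isometric. We construct a left inverse of $J$.

On $M_s$ define the functionals
$$m=\sum_k\alpha_kp_k,\qquad\Delta=sv-m,\qquad d_k=m+\frac{p_k-q_k}{1+\lambda}.$$
Then $\|d_k\|\le1+2a$ and $d_k\to m$ pointwise. On $J(W_\alpha)$ we have $\Delta=0$ and $d_k=p_k$.

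Fix $N$ and put
$$\theta=\Big(\frac1{2a}+\sum_{k\le N}\frac{|\alpha_k|}{a+s-2|\alpha_k|}\Big)^{-1},\qquad t=\frac\theta{2a},\qquad c_k=\frac{\theta\,\overline{\operatorname{sgn}\alpha_k}}{a+s-2|\alpha_k|}.$$
The numbers $t$ and $\alpha_kc_k$ ($k\le N$) are nonnegative and sum to 1. Define $L_0:M_s\to c$ by
$$(L_0z)_k=\begin{cases}p_k+c_k\Delta,&k\le N,\\(1-t)p_k+td_k,&k>N.\end{cases}$$
For $k\le N$, this coordinate has norm at most $1+|c_k|(a+s-2|\alpha_k|)\le1+\theta$. For $k>N$, it has norm at most $1+2at=1+\theta$. Also $L_0Jy=y$.

Since $\lim L_0z=m+(1-t)\Delta$, we have
$$\phi(z):=\alpha(L_0z)-\lim L_0z=t\sum_{k>N}\alpha_k(d_k-p_k).$$
Thus $\phi J=0$ and $\|\phi\|\le4\sum_{k>N}|\alpha_k|$. As $a<1$, we may define
$$Lz=L_0z+\frac{\phi(z)}{1-\sum_k\alpha_k}\,(1,1,\dots).$$
This operator maps into $W_\alpha$ and satisfies $LJ=\mathrm{Id}$. Furthermore, $\limsup_{N\to\infty}\|L\|\le\Lambda(\alpha,s)\le\Lambda(\alpha,r)$.

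The projection $T_sJLQ$ onto $T_sJ(W_\alpha)$ has norm at most $(r/s)\|L\|$. Take $s$ close to $r$ and $N$ large.

### Optimality of the projection constant

Let $X=M_r$ and $g(v,f)=rv$, so that $E'(X)=\mathbb Tg$. Let $J:W_\alpha\to X$ be any isometric embedding, and let $L:X\to W_\alpha$ satisfy $LJ=\mathrm{Id}$. Write $\|L\|=1+\theta$. By Lemma 1, after multiplying $J$ and $L$ by unimodular scalars, we may assume that $J^*g=\alpha$.

Let $y_k^*$ be the coordinate functionals of $W_\alpha$, and put $h_k=L^*y_k^*$. In $X^*=\ell_1$ write $h_k=c_kg+h_k'$, where $h_k'$ has zero $v$-coordinate. Since $J^*h_k'=y_k^*-c_k\alpha$,
$$1+\theta\ge r|c_k|+\|y_k^*-c_k\alpha\|\ge1+|c_k|(a+r-2|\alpha_k|).\tag{7}$$
The sequence $h_k$ converges weak\* to $h=L^*\alpha=\sum_k\alpha_kh_k$. Decompose it in the same way as $h=\gamma g+h'$. Then $\gamma=\sum_k\alpha_kc_k$ and $J^*h'=(1-\gamma)\alpha$.

Pass to a subsequence along which $h_k\to u\in\ell_1$ coordinatewise. Then $h-u$ vanishes on $\ker g=\{0\}\oplus c_0$, so $h-u=tg$ for some scalar $t$. Hence $J^*u=(1-t)\alpha$, and
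$$\|u\|\ge r|\gamma-t|+a|1-\gamma|,$$
$$\liminf\|h_k-u\|\ge\lim\|y_k^*-(1-t)\alpha\|=1+a|1-t|.$$
Coordinatewise convergence in $\ell_1$ gives $\|h_k\|-\|h_k-u\|\to\|u\|$. Since $r>a$, it follows that
$$\theta\ge a|1-t|+r|\gamma-t|+a|1-\gamma|\ge2a|1-\gamma|.$$
Together with (7), this gives
$$1\le|1-\gamma|+\sum_k|\alpha_kc_k|\le\theta\Big(\frac1{2a}+\sum_k\frac{|\alpha_k|}{a+r-2|\alpha_k|}\Big).$$
So $\|L\|\ge\Lambda(\alpha,r)$. For a projection $P$ onto $J(W_\alpha)$, apply this to $L=J^{-1}P$. ∎

## 6. Proof of Theorem C

We use the standard tree model of $K=K_\xi$. The root $o$ has rank $\xi$, and nodes of rank 0 are leaves. A node of rank $\zeta>0$ has a sequence of children. Their ranks equal $\zeta-1$ if $\zeta$ is a successor, and are positive and increase to $\zeta$ if $\zeta$ is a limit.

The topology is generated by the cones (a node together with all its descendants) and their complements. This space is countable and compact, and its $\zeta$-th derivative is the set of nodes of rank at least $\zeta$. By the Mazurkiewicz–Sierpiński theorem it is homeomorphic to $[1,\omega^\xi]$.

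Enumerate the nodes as $t_0=o,t_1,\dots$, with parents before children. Put $F_n=\{t_0,\dots,t_n\}$, and let $\pi_n(t)$ be the last node of $F_n$ on the path from $o$ to $t$. Identify $z\in\mathbb K^{F_n}$ with $z\circ\pi_n\in C(K)$. By the Stone–Weierstrass theorem, the union of these spaces is dense in $C(K)$.

**The embedding.** We run the iteration with $Z_n=\mathbb K^{F_n}$. The leaves in $F_n$ index the extreme points of the stage, and $I=F_n\cap K'$. We maintain numbers $\beta_t\ge0$ such that
$$g_t\in D_{\operatorname{rank}t}(\beta_t),\qquad w_t>\rho+2\beta_t\qquad(t\in I).\tag{8}$$

To start, choose $g_o\in D_\xi(\beta_o)$ and $w_o$ with $\rho+2\beta_o<w_o<\|g_o\|$. Choose $x\in X$ with $g_o(x)=1$ and $\|x\|\le1/w_o$. Put $A_0v=vx$.

At step $n$, let $t$ be the parent of $t_{n+1}$.

* If $t_{n+1}$ is a leaf, then $t$ has rank 1, so $g_t\in E'(X)$. Use Move 1 with $g=g_t$.
* If $t_{n+1}$ has rank $\zeta\ge1$, then (8) gives $g_t\in D_{\zeta+1}(\beta_t)$. So $g_t\in\partial_\delta D_\zeta(\beta_t-\delta)$ for some $\delta\le\beta_t$. Put $\beta_{t_{n+1}}=\beta_t-\delta$, and use Move 2 with a weight satisfying $\rho+2(\beta_t-\delta)<w<w_t-2\delta$.

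In either case, choose $\tau_n$ so small that the finitely many strict inequalities in (8), including any new one, survive multiplication of the weights by $1-\tau_n$.

The map $j_n$ gives the new node the value of its parent, so it is the inclusion inside $C(K)$. By (8), every stage norm is dominated by
$$\nu(f)=\max\{\|f\|_\infty,\rho^{-1}\|f|_{K'}\|_\infty\}.$$
Write $g_t$ also for the extreme point attached to a leaf $t$. By (5) and density, we obtain $T:C(K)\to X$ with $\|Tf\|\le\nu(f)$ and $g_t(Tf)=f(t)$ for every $t\in K$. The latter identity gives $\|Tf\|\ge\|f\|_\infty$.

**Complementation.** If $X$ is separable, choose $g_{t_{n+1}}$ within $2^{-n}$ of its parent's functional, in a metric for the weak\* topology of $B_{X^*}$. The continuous maps $t\mapsto g_{\pi_n(t)}$ then converge uniformly to $t\mapsto g_t$. So $(Qx)(t)=g_t(x)$ defines a contraction $X\to C(K)$ with $QT=\mathrm{Id}$. The projection $TQ$ has norm at most $1/\rho$.

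**Optimality.** Let $X$ be $C(K)$ with the norm $\max\{\|f\|_\infty,|f(o)|/r\}$. The dual norm is $r|\mu(\{o\})|+\sum_{t\ne o}|\mu(\{t\})|$. So $X$ is an $\ell_1$-predual, and $E'(X)=\mathbb T\{\mathrm{ev}_t:t\in K'\}$, where $\mathrm{ev}_t$ is evaluation at $t$.

Induction on $\zeta$, using the L-projections onto single atoms, gives $\mathrm{ev}_t\in D_\zeta(0)$ for $t\in K^{(\zeta)}$. Thus $r^*_\xi(X)\ge\|\mathrm{ev}_o\|=r$.

Let $r<\rho\le1$. Fix a leaf $b_0$ and a continuous injection $\phi:K'\to(r,\rho]$. Put
$$Y=\{y\in C(K):y|_{K'}=y(b_0)\phi\},$$
with the supremum norm. This space satisfies the hypothesis of $(*)$.

For each leaf $b\ne b_0$, the indicator $\mathbf 1_b$ belongs to $Y$, and $\|y\|=\max\{|y(b)|,\|y-y(b)\mathbf 1_b\|\}$. So these functionals $\mathrm{ev}_b$ are pairwise non-proportional points of $E(Y)$. It follows that $\mathrm{ev}_t|_Y\in E'(Y)$ for all $t\in K'$.

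Suppose that $J:Y\to X$ is isometric. By Tietze's theorem there is $y_0\in Y$ with $y_0(b_0)=\|y_0\|=1$. Put $x=Jy_0$. Lemma 1 gives $\phi(K')\subset|x|(K')$, while $|x(o)|\le r$. So $\phi(K')$ is a continuous image of a compact subset of $K'\setminus\{o\}$.

Such a subset has smaller Cantor–Bendixson height than $K'$, and continuous maps of compact spaces do not increase height. This is a contradiction, since $\phi(K')$ is homeomorphic to $K'$. Hence $(*)$ fails for every $\rho>r$. The first part of the theorem then forces $r^*_\xi(X)=r$. ∎

## 7. Proof of Corollary D

Identify $K_n$ with the tree $\mathbb N^{\le n}$. Write $|t|$ for the length of $t$, and $ti$ for its $i$-th child. A family $(x_t)_{t\in\mathbb N^{\le n}}$ is a *weakly null tree* if $x_{ti}\to0$ weakly as $i\to\infty$ whenever $|t|<n$.

**Lemma 5.** *Let $0<\delta<1$. Suppose that $B_X$ contains a weakly null tree with $\|\sum_{t\le b}x_t\|\ge n+1-\delta$ for every leaf $b$. Then $r_n^*(X)\ge1-(2n-1)\delta$.*

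*Proof.* For each leaf $b$, choose $g_b\in E(X)$ norming the branch sum. Then $\operatorname{Re}g_b(x_t)\ge1-\delta$ for all $t\le b$. Working towards the root, define $g_t$ as the weak\* limit of $(g_{ti})_i$ along a free ultrafilter. Then $\operatorname{Re}g_t(x_s)\ge1-\delta$ for all $s\le t$.

If $|t|=n-1$, weak nullity of $(x_{ti})$ shows that each line contains $g_{ti}$ for only finitely many $i$. Hence $g_t\in E'(X)$.

Now let $|t|<n-1$. Represent $X^*=L_1(\mu)$ so that $X^{**}=L_\infty(\mu)$. The latter is a $C(\Omega)$ space, in which a bounded sequence is weakly null exactly when it is pointwise null. So $|x_{ti}|\to0$ weakly.

Given $\sigma>0$, let $P_i$ be multiplication by the indicator of $\{|x_{ti}|>\sigma\}$. Then
$$\|P_if\|\le\sigma^{-1}\int|x_{ti}||f|\,d\mu\to0\qquad(f\in X^*).$$
Also $1-\delta\le\|P_ig_{ti}\|+\sigma$, so $\|g_{ti}-P_ig_{ti}\|\le\delta+\sigma$. Thus $g_t\in\partial_\delta\{g_{ti}:i\in\mathbb N\}$.

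By induction, $g_o\in D_n((n-1)\delta)$. Since $\|g_o\|\ge1-\delta$, the lemma follows. ∎

**(a)⇒(b).** This is Theorem C.

**(b)⇒(c).** Let $L$ be the disjoint union of the trees $\mathbb N^{\le j}$ for $0\le j\le n$, with points written $(t,j)$. Since $L^{(n)}$ is a singleton, $L$ is homeomorphic to $K_n$.

For $0<\theta<1$, define $J:C(K_n)\to C(L)$ by $(Jf)(t,j)=\theta^jf(t)$. Then $\|Jf\|=\sup_t\theta^{|t|}|f(t)|$, so $J$ has distortion at most $\theta^{-n}$. On $L'$ we have $j>|t|$, and so $\|Jf|_{L'}\|\le\theta\|Jf\|$. By (b), the range of $J$ embeds isometrically in $X$. Let $\theta\uparrow1$.

**(c)⇒(a).** The indicators of cones form a weakly null tree in $C(K_n)$ whose branch sums have norm $n+1$. Apply Lemma 5 to their images under almost isometric contractions into $X$.

**The last assertion.** We use James's blocking argument [8]. Let $X_0\subset X$ be isomorphic to $C(K_\omega)$. Let $c_N$ be the supremum of
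$$\inf_{|b|=N}\frac1N\Big\|\sum_{o<t\le b}x_t\Big\|$$
over the weakly null trees of height $N$ in $B_{X_0}$. Clearly $c_N\le1$. Since $C(K_\omega)$ contains every $C(K_N)$ isometrically, $\inf_Nc_N>0$.

We claim that $c_{NM}\le c_Nc_M$. As $X_0^*$ is separable, some norm $|\cdot|_w$ induces the weak topology on bounded subsets of $X_0$. Fix $q>c_N$, a weakly null tree of height $NM$ in $B_{X_0}$, and a node $s$ with $|s|\le N(M-1)$.

Given $i\in\mathbb N$, consider the next $N$ levels after $s$. Delete from them each node with $|x_t|_w>1/i$, together with its descendants. Every remaining node loses only finitely many children, so a weakly null tree of height $N$ remains. It therefore has a leaf $s_i$ such that
$$y_i=\sum_{s<t\le s_i}x_t\quad\text{satisfies}\quad\|y_i\|\le qN,\quad|y_i|_w\le N/i.$$
Do this at the root, then at each chosen $s_i$, and so on. The blocks $y_i/(qN)$ form a weakly null tree of height $M$ in $B_{X_0}$. Its branch sums are branch sums of the original tree divided by $qN$. Hence $c_{NM}\le qc_M$, which proves the claim.

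Thus $c_{N^k}\le c_N^k$ for all $k$. Since $\inf_Nc_N>0$, every $c_N$ equals 1. Take an almost extremal tree of height $n+1$ and restrict it to the cone of a first-level node. This gives the hypothesis of Lemma 5 with $\delta$ arbitrarily small. So $r_n^*(X)=1$. ∎

## References

1. M. Cambern, *On mappings of sequence spaces*, Studia Math. 30 (1968), 73–77.
2. E. Casini, E. Miglierina, Ł. Piasecki, *Subspaces of separable $L_1$-preduals: $W_\alpha$ everywhere*, arXiv:2401.04819.
3. E. Casini, E. Miglierina, Ł. Piasecki, *Explicit models of $\ell_1$-preduals and the weak\* fixed point property in $\ell_1$*, arXiv:2209.05116.
4. M. Cúth, M. Doležal, O. Kurka, J. Rondoš, *Borel complexity of isometry classes of $C(K)$ spaces with countable compacta*, arXiv:2606.21204.
5. A. Gergont, *A note on the Banach–Mazur distances between $c_0$ and other $\ell_1$-preduals*, Ann. Univ. Mariae Curie-Skłodowska Sect. A 76 (2022), 25–30.
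6. A. Gergont, Ł. Piasecki, *On isomorphic embeddings of $c$ into $L_1$-preduals and some applications*, J. Math. Anal. Appl. 492 (2020).
7. P. Harmand, D. Werner, W. Werner, *M-ideals in Banach Spaces and Banach Algebras*, Lecture Notes in Math. 1547, Springer, 1993.
8. R. C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964), 542–550.
9. W. B. Johnson, H. P. Rosenthal, M. Zippin, *On bases, finite dimensional decompositions and weaker structures in Banach spaces*, Israel J. Math. 9 (1971), 488–506.
10. A. J. Lazar, J. Lindenstrauss, *Banach spaces whose duals are $L_1$ spaces and their representing matrices*, Acta Math. 126 (1971), 165–193.
11. J. Rondoš, D. Sobota, *Complementability of separable spaces $C(K)$ in Banach spaces*, arXiv:2603.12922.
12. M. Zippin, *On some subspaces of Banach spaces whose duals are $L_1$ spaces*, Proc. Amer. Math. Soc. 23 (1969), 378–385; correction, ibid. 146 (2018), 5257–5262.
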